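\documentclass[english]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Sref}{\mathcal{S}^{*}}
\DeclareMathOperator{\home}{home}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Optimal Cost at $1+\epsilon$ Speed for Scheduling with Release Dates and Job-Dependent Cost Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In the General Scheduling Problem every job has a size, a release date, and its own non-decreasing cost function, and the task is to find a preemptive schedule of minimum total cost. H\"ohn, Mestre, and Wiese showed that a single machine of speed $1+\epsilon$ can match the optimal unit-speed cost in polynomial time, provided that all jobs are released together. We prove this guarantee for arbitrary release dates, and on any number of identical machines with migration. We also prove it for any fixed number of unrelated machines, with or without migration. The algorithms are deterministic, run in polynomial time for every fixed $\epsilon>0$, lose nothing in the objective, and need no bound on the numbers in the input. They apply to weighted flow time, weighted tardiness, weighted throughput, deadlines, and all mixtures of these. Unless $\mathsf{P}=\mathsf{NP}$, the guarantee is impossible without preemption or on an unbounded number of unrelated machines. Our main tool is a way of cutting cost functions into independently optimized pieces, which preserves the cost exactly and wastes only an $\epsilon$-fraction of every time interval.
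\end{abstract}

\section{Introduction}

Jobs that share a machine rarely suffer from delay in the same way. One pays for every unit of waiting time, another pays nothing until a due date, and a third is worthless once a deadline has passed. The General Scheduling Problem (GSP) of Bansal and Pruhs~\cite{BP} covers all of these at once. Each of $n$ jobs $j$ has a size $p_j$, a release date $r_j$, and a non-decreasing cost function $f_j$. We seek a preemptive schedule on one machine whose completion times $C_j$ minimize $\sum_j f_j(C_j)$. The problem is strongly $\mathsf{NP}$-hard~\cite{Lawler}. Bansal and Pruhs gave a polynomial time $O(\log\log P)$-approximation, where $P$ is the ratio of the largest to the smallest size. For quasi-polynomially bounded sizes, Armbruster, Rohwedder, and Wiese~\cite{ARW25} recently obtained the ratio $2+\epsilon$ in quasi-polynomial time.

A general cost function can jump, so a tiny delay can change the objective by a large factor. This makes resource augmentation~\cite{KP,PSTW} a natural measure for GSP: how much faster must the machine be for an efficient algorithm to match the optimal cost? H\"ohn, Mestre, and Wiese~\cite{HMW} showed that speed $1+\epsilon$ suffices when all release dates are equal. Their algorithm divides time into intervals of geometrically growing length, and every job sees the same intervals. With release dates this structure is lost, because every job needs a fine resolution near its own release date. For general release dates we are not aware of an earlier algorithm that achieves even cost $1+\epsilon$ times the optimum at speed $1+\epsilon$, even in quasi-polynomial time.

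\subsubsection{Our Contribution.}

We show that speed $1+\epsilon$ suffices for GSP in full generality, and also on parallel machines. Say that a schedule has \emph{optimal cost} if no unit-speed schedule is cheaper. For every fixed $\epsilon>0$, we compute in deterministic polynomial time a schedule of optimal cost at speed $1+\epsilon$, for arbitrary release dates, sizes, and cost functions,
\begin{itemize}
\item on one machine, and more generally on any fixed number of unrelated machines, with or without migration (Theorem~\ref{thm:few}), and
\item on $m$ identical machines with migration, where $m$ is part of the input (Theorem~\ref{thm:many}).
\end{itemize}
For comparison, the classical result for unweighted total flow time on identical machines reaches the optimal cost at speed $2-1/m$, by an online algorithm~\cite{PSTW}.

For few machines (Section~\ref{sec:few}) we use a dynamic program over dyadic time intervals. The difficulty is that the jobs released in a short interval can occupy the machines on many larger time scales, and an accurate record of this load is too long for a table of polynomial size. We therefore cut each cost function into pieces and let different nodes of the dynamic program decide on different pieces, without coordination. Earlier reductions of GSP to covering problems also cut cost functions~\cite{BP,HMW,AHMVW}. They cut where the \emph{cost} has grown geometrically, and they lose a factor in the objective. We cut where the \emph{volume of finished jobs} has grown geometrically. The cost is then preserved exactly, but some jobs book machine time more than once. We show that the cuts can be placed so that the extra bookings fill at most an $\epsilon$-fraction of every time interval simultaneously.

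For many identical machines (Section~\ref{sec:many}) we round a linear program at no loss in cost. Feasibility is governed by exponentially many inequalities, one for each union of intervals. A variance argument shows that, with a little extra speed, it suffices to control the rounding error on dyadic intervals.

In Section~\ref{sec:limits} we deduce approximation schemes without any speedup for job-dependent cost functions of polynomial growth. We also show that our guarantee cannot be extended to non-preemptive schedules or to arbitrarily many unrelated machines, unless $\mathsf{P}=\mathsf{NP}$. The degree of our running time bounds is exponential in a polynomial of $1/\epsilon$ (and in $m$, for unrelated machines); we have not tried to optimize it.

\subsubsection{Related Work.}

For GSP with equal release dates there are a $(4+\epsilon)$-approximation~\cite{CMSV} and a quasi-polynomial time approximation scheme~\cite{AHMVW}, and on identical machines a constant factor approximation~\cite{BB}. With release dates, weighted completion time has a polynomial time approximation scheme (PTAS) in the machine models considered here~\cite{Afrati}. For weighted flow time on one machine, constant factor approximations~\cite{BGK,FKL} were followed by a PTAS~\cite{ARW23}. These schemes use that a slight delay changes the cost of a job only slightly.

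On identical machines, the shortest remaining processing time rule approximates total flow time within a logarithmic factor~\cite{LR}. At speed $1+\epsilon$, weighted flow time admits ratios depending only on $\epsilon$, even online and on unrelated machines~\cite{CGKM}. For non-preemptive schedules, Im, Li, Moseley, and Torng~\cite{ILMT} developed a quasi-polynomial time dynamic program whose states are sketches, with the errors absorbed by extra speed. Among other results it gives ratio $1+\epsilon$ at speed $1+\epsilon$ for weighted flow time. Our dynamic program shares this outlook.

We borrow several further tools. Guessing slots for large jobs and leaving small jobs to a linear program follows~\cite{SW,HMW}. Our rounding lemma is a standard variant of those in~\cite{BF,Karp}. The flow description of feasible deadlines is due to Horn~\cite{Horn}; see~\cite{CMS} for its form with unions of intervals. The marking procedures in Lemmas~\ref{lem:cutoffs} and~\ref{lem:fit} are stopping-time constructions of the kind used in harmonic analysis since Calder\'on and Zygmund~\cite{CZ}.

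\section{General Cost Functions on Few Machines}\label{sec:few}

In this section the number $m$ of machines is a constant; GSP is the case $m=1$. Job $j$ has a release date $r_j\in\mathbb{Z}_{\ge0}$ and needs time $p_{ij}\in\mathbb{Z}_{\ge1}\cup\{\infty\}$ on machine $i$, or $p_{ij}/\nu$ at speed $\nu$. It never runs on two machines at once. We write $p_j:=\min_i p_{ij}<\infty$ and let $i(j)$ be a machine attaining the minimum. The functions $f_j$ are non-negative and non-decreasing, and their values at rational points are rational and computable in polynomial time. Hard deadlines can be modelled by large penalties.

We assume that $E:=1/\epsilon$ is an integer with $E\ge8$. It suffices to achieve speed $1+O(\epsilon)$. For the analysis we fix an arbitrary unit-speed schedule $\Sref$, without migration if migration is forbidden. Its completion times are $C_j^*$ and its flow times are $F_j:=C_j^*-r_j\ge p_j$. After removing useless time, $\Sref$ ends by $H:=\max_j r_j+\sum_j\max\{p_{ij}:p_{ij}<\infty\}$.

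Let $L$ be the least integer with $2^L\ge4nEH$. The \emph{root} is the interval $[-\theta,2^L-\theta)$, for a shift $0\le\theta<2^{L-1}$. The \emph{cells} are the root and the half-open intervals obtained from it by repeated halving. For a cell $c$ and an integer $s$, we denote by $c+s$ the translate of $c$ by $s|c|$. The \emph{home} of job $j$ is the cell that contains $r_j$ and satisfies
\[
\epsilon p_j/2<|\home(j)|\le\epsilon p_j .
\]
Let $J(v)$ be the set of jobs whose home is contained in the cell $v$. We choose the shift so that no release date lies just before the end of a cell.

\begin{lemma}\label{lem:shift}
In polynomial time we can find $\theta$ and an integer $Z=O(nL)$ with the following property. If a cell $c$ other than the root has length above $\epsilon/2$ and contains $r_j$, then the right end of $c$ exceeds $r_j+|c|/Z$.
\end{lemma}

Both of our algorithms end by rounding a fractional choice of one option per job. They use the following lemma.

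\begin{lemma}\label{lem:round}
Let $x\ge0$ be a rational vector whose coordinates are partitioned into groups, each with sum $1$. Let $A$ be a non-negative rational matrix with column sums at most $\Delta$. For any linear cost function, we can compute in polynomial time a $0/1$-vector $x'$ with exactly one $1$ in each group, with cost at most that of $x$, and with $\|Ax'-Ax\|_\infty\le2\Delta$.
\end{lemma}

The idea of the algorithm is as follows. Call a job tight if its flow time is within a constant factor of its size, and loose otherwise. Each cell is the home of only constantly many tight jobs, so these can be enumerated. Loose jobs can be assigned fractionally and rounded by Lemma~\ref{lem:round}. A dynamic program over the cells then needs to know, for a cell $v$ and each $\lambda$, the volume of the loose jobs in $J(v)$ with flow time at most $\lambda$. Only $O(\log n)$ values of $\lambda$ matter. However, the volumes can be as large as $n|v|$, and rounding errors add up over $\log n$ levels. Storing them accurately enough takes too many states.

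We give each cell a \emph{cutoff} $h$ before which only volume $O(|v|)$ of its jobs finishes. The cell is responsible for the costs that its jobs incur up to flow time $h$. The costs beyond $h$ are left to its ancestors, which do not know which jobs have already finished. The record of $v$ is now a monotone function with $O(\log n)$ arguments and $O(\log n)$ possible values, and there are only polynomially many such functions. In return, an ancestor has to book time for the finished jobs again in order not to pay for them. To make this second booking negligible, we average over a constant number $Q$ of systems of cutoffs.

\subsection{Formal Description of the Algorithm}

We use the constants
\begin{gather*}
\rho:=\epsilon^3/4,\qquad K:=16mE^5,\qquad \gamma:=1/(2Km),\qquad Q:=15mE,\\
\mu_q:=2^{q+1}mK\quad(q\in[Q]),\qquad M:=2Q\mu_Q^2 .
\end{gather*}
A cell $c$ is \emph{active} if $|c|>\epsilon/2$ and one of $c,c-1,\dots,c-K$ contains a release date. The parent of an active cell is active. The active cells and their halves are called \emph{nodes}. They form a binary tree of polynomial size, whose leaves are the inactive nodes. There are at most $2(K+1)n$ nodes of each length. Hence every node $v$ satisfies
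\begin{equation}\label{eq:depth}
\sum_{\text{nodes }c\subseteq v}|c|\le D|v|,\qquad\text{where } D:=\lceil\log_2(2(K+1)n)\rceil+2 .
\end{equation}
Put $\eta:=\gamma/(2^mD)$, so that $1/\eta=O(\log n)$, and $\Lambda:=\{(1+\epsilon)^a:a\in\mathbb{Z}_{\ge0}\}$.

A \emph{slot} at a cell $c$ consists of an integer $k\in[K]$ such that $c+k$ lies in the root, and of numbers $z_{s,i}\in[0,|c|]$ for $s\in[k]$ and $i\in[m]$, all multiples of $\gamma|c|$. It \emph{requests} time $z_{s,i}$ on machine $i$ in the cell $c+s$. Its \emph{deadline} is the right end of $c+k$. If migration is forbidden, all positive requests must be on one machine. A job $j$ with home $c$ \emph{fits} the slot if $\sum_{s,i}z_{s,i}/p_{ij}\ge1-3\epsilon$.

\paragraph{States.}
The \emph{state} of a node $v$ contains numbers $\tau_S(v)$ for $S\subseteq[m]$ and $R_i(v)$ for $i\in[m]$, all multiples of $\eta|v|$ in $[0,|v|]$. Here $\tau_S(v)$ stands for the time in $v$ during which the machines in $S$ are kept free for slots at cells longer than $v$. The number $R_i(v)$ stands for the time that machine $i$ reserves for loose jobs. If $v$ is active, its state also contains
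\begin{itemize}
\item a \emph{list} of at most $m(K+1)$ distinct jobs with home $v$, each with a slot that it fits;
\item \emph{cutoffs} $h_1(v),\dots,h_Q(v)\in(\Lambda\cap[1,H])\cup\{\infty\}$, all equal to $\infty$ at the root;
\item for each machine $i$, a \emph{profile} $Y_i(v,\cdot)$. This is a non-decreasing, right-continuous step function on $[|v|,\infty)$. Its values are multiples of $\eta|v|$ in $[0,3M|v|]$, and it jumps only at points of $\Lambda\cap(|v|,2nE^2|v|]$.
\end{itemize}
For a leaf we set $Y_i(v,\cdot):=0$. The \emph{label} of an active node is a coarse summary of its state. It consists of the listed slots without the names of their jobs, the values $\bar R_i(v)$, and the values $\bar Y_i(v,k|v|)$ for $k\in[E]$. Here $\bar R$ is $R$ rounded down and $\bar Y$ is $Y$ rounded up to a multiple of $\gamma|v|$. A node has only constantly many possible labels.

\paragraph{Pieces.}
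A flow time of $nEp_j$ can be granted to every job at negligible load. We therefore define
\[
g_j(0):=0,\qquad g_j(\lambda):=f_j\big(r_j+\min\{\lambda,nEp_j\}\big)\quad\text{for }0<\lambda\le\infty .
\]
A \emph{piece} is a tuple $\pi=(j,q,\alpha,\beta)$ with $\alpha<\beta$. Its cost at flow time $\lambda$ is
\[
\cost(\pi,\lambda):=g_j(\min\{\lambda,\beta\})-g_j(\min\{\lambda,\alpha\}),
\]
which is non-negative and non-decreasing in $\lambda$. For each $q\in[Q]$, an active node $v$ \emph{owns}
\begin{itemize}
\item the piece $(j,q,0,h_q(v))$ for every unlisted job $j$ with home $v$, and
\item the piece $(j,q,h_q(w),h_q(v))$ for every active half $w$ of $v$ with $h_q(w)<h_q(v)$ and every $j\in J(w)$.
\end{itemize}
The \emph{options} of such a piece are \emph{skip}, which has flow time $\infty$, and all pairs $(i,\lambda)$ of a machine and a flow time with
\begin{equation}\label{eq:options}
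\lambda\in\Lambda,\qquad E|v|\le\lambda<nEp_j,\qquad p_{ij}\le\rho\lambda .
\end{equation}
We write $\cost(\pi,o)$ for the cost of $\pi$ at the flow time of option $o$.

\paragraph{Plans.}
A \emph{plan} assigns a state to every node, subject to the following constraints. Every leaf $v$ must satisfy $\sum_S\tau_S(v)\le|v|$ and $R_i(v)+\sum_{S\ni i}\tau_S(v)\le|v|$ for all $i$. Every active node $v$, with halves $w$ and $w'$, must satisfy (C1)--(C4).

\smallskip\noindent\textbf{(C1)}
We have $R_i(v)\le R_i(w)+R_i(w')$ for all $i$. For each $q$, the $q$-th cutoff of an active half is at most $h_q(v)$.

\smallskip\noindent\textbf{(C2)}
Consider the slots listed at $v-1,\dots,v-K$ that make requests in $v$. A \emph{mode} is a pair $(S,\varphi)$, where $S\subseteq[m]$ and $\varphi$ maps each machine in $S$ to one of these slots or to the symbol $\uparrow$, using no slot twice. There must be numbers $\xi_{S,\varphi}\ge0$ such that
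\[
\sum_{\varphi}\xi_{S,\varphi}\le\tau_S(w)+\tau_S(w')\quad\forall S,
\qquad
\sum_{(S,\varphi):\,\varphi^{-1}(\uparrow)=S'}\xi_{S,\varphi}\ge\tau_{S'}(v)\quad\forall S',
\]
and such that, for each slot $\sigma$ and machine $i$, the sum $\sum_{(S,\varphi):\,\varphi(i)=\sigma}\xi_{S,\varphi}$ is at least the request of $\sigma$ on $i$ in $v$.

\smallskip\noindent\textbf{(C3)}
The following linear program must be feasible. In it, $\pi$ ranges over the pieces owned by $v$, and $j(\pi)$ is the job of $\pi$.
\begin{align}
\min\ \frac1Q\sum_{\pi,o}\cost(\pi,o)\,y_{\pi,o}\quad\text{subject to}\quad y\ge0,\quad \sum_o y_{\pi,o}&=1\quad\forall\pi,\nonumber\\
Y_i(w,\lambda)+Y_i(w',\lambda)+\frac1Q\sum_{\pi}\sum_{\lambda'\le\lambda}p_{i,j(\pi)}\,y_{\pi,(i,\lambda')}&\le Y_i(v,\lambda)\label{eq:profile}
\end{align}
for all $i$ and all $\lambda\ge|v|$. Every $j\in J(v)$ has $nEp_j<2nE^2|v|$, so it suffices to impose \eqref{eq:profile} at $\lambda=|v|$ and at the permitted jumps of the profile.

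\smallskip\noindent\textbf{(C4)}
For every machine $i$ and every $k\in[E]$ such that $v-(k-1)$ contains a release date,
\[
\sum_{s=0}^{k-1}\bar Y_i\big(v-s,(s+1)|v|\big)\le\sum_{s=0}^{k-1}\bar R_i(v-s)+6|v| .
\]
All cells in this inequality are active, since $E\le K$.

\smallskip
The cost of an active node is the optimal value of its program in (C3), plus $f_j(d)$ for every listed job $j$, where $d$ is the deadline of its slot. The cost of a plan is the sum over all active nodes. The algorithm computes a cheapest plan and converts it into a schedule.

For the first step, note that a node interacts with its halves through states, and with its neighbors only through labels. By Lemma~\ref{lem:shift}, only logarithmically many labels matter on both sides of an endpoint of a node.

\begin{lemma}\label{lem:dp}
A plan of minimum cost can be computed in polynomial time.
\end{lemma}

For the second step, (C2) provides time for the listed jobs. Every other job follows the most urgent option selected for any of its pieces, and (C4) guarantees that the resulting deadlines can be met.

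\begin{lemma}\label{lem:sound}
Given a plan, we can compute in polynomial time a schedule at speed $1/(1-3\epsilon)+37\epsilon$ whose cost is at most that of the plan. It uses no migration if migration is forbidden.
\end{lemma}

\subsection{Existence of a Plan of Optimal Cost}

It remains to turn $\Sref$ into a plan. The main task is to choose the cutoffs. Let $p_j^*\ge p_j$ be the total time that $\Sref$ spends on job $j$, and let
\[
V(v,\lambda):=\sum_{j\in J(v):\,F_j<\lambda}p_j^*\ \le\ m(|v|+\lambda).
\]
Given cutoffs, we call $(w,q)$ a \emph{cut} if $w$ is an active half of a node $v$ and $h_q(w)<h_q(v)$. The \emph{weight} of this cut is $V(w,h_q(w))/Q$. It bounds the volume that is booked again because of the cut.

We let the $q$-th cutoff of a node be the flow time at which $V$ passes $\mu_q$ times the length of the node. These thresholds double with $q$. Thus, at any moment, the cuts already passed at the node weigh only a $2/Q$-fraction of its finished volume. To prevent this loss from adding up along the tree, we place cuts only at a sparse family of nodes.

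\begin{lemma}\label{lem:cutoffs}
There are cutoffs for all active nodes, infinite at the root and monotone as required in {\upshape(C1)}, with the following properties.
\begin{enumerate}
\item[(a)] For all $v$ and $q$, we have $h_q(v)\ge K|v|$ and $V(v,h_q(v))\le M|v|$.
\item[(b)] For every node $v$, the cuts $(w,q)$ with $w\subseteq v$ have total weight at most $M|v|$.
\item[(c)] For every interval $I$, the cuts $(w,q)$ with $w\cap I\ne\emptyset$ and $h_q(w)\le|I|$ have total weight at most $\epsilon|I|$.
\end{enumerate}
\end{lemma}

Properties (a) and (b) keep the profiles within their permitted range. Property (c) lets the repeated bookings fit into the slack of (C4).

\begin{lemma}\label{lem:complete}
There is a plan of cost at most $\sum_jf_j(C_j^*)$.
\end{lemma}

All lemmas of this section are proved in Appendix~\ref{apx:few}. Since $\Sref$ was arbitrary, Lemmas~\ref{lem:dp}, \ref{lem:sound}, and~\ref{lem:complete} give our first main result after rescaling~$\epsilon$.

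\begin{theorem}\label{thm:few}
Fix $\epsilon>0$ and $m$. For jobs with arbitrary release dates and non-decreasing cost functions on $m$ unrelated machines, a preemptive schedule of optimal cost at speed $1+\epsilon$ can be computed in polynomial time. This holds both with and without migration. In particular, it holds for GSP.
\end{theorem}

\section{Many Identical Machines}\label{sec:many}

Now let $p_{ij}=p_j$ for all $i$, allow migration, and let $m$ be part of the input. We keep the cells, the homes, and $\Sref$, but we redefine
\[
K:=4E^3,\qquad\gamma:=1/K,\qquad m':=(1+4\epsilon)m .
\]
By Theorem~\ref{thm:few} we may assume that $m\ge17EK^4$.

A \emph{demand} $(W,z,b)$ consists of an interval $W$, an amount $z\ge0$, and a rate limit $b\in[0,\infty]$. A finite family of demands \emph{fits into capacity} $\kappa$ if each demand has a rate function $W\to[0,b]$ with integral $z$ such that these functions sum to at most $\kappa$ at all times. All intervals are half-open. We write $a^+:=\max\{a,0\}$ and set $\infty\cdot0:=0$.

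\begin{lemma}[cf.~\cite{Horn,CMS}]\label{lem:flow}
A family of demands fits into capacity $\kappa$ if and only if every finite union $T$ of intervals satisfies
\[
\sum_{(W,z,b)}\big(z-b\,|W\setminus T|\big)^+\le\kappa|T| .
\]
In that case a maximum flow computation yields rate functions that are constant between consecutive endpoints of the intervals $W$.
\end{lemma}

Each job $j$ has polynomially many \emph{options}, of two kinds.
\begin{itemize}
\item A \emph{tight option} consists of $k\le K$ \emph{parts} $(c+1,z_1),\dots,(c+k,z_k)$, where $c=\home(j)$. Each $z_s$ is a multiple of $\gamma|c|$ in $[0,|c|]$, and $\sum_sz_s\ge(1-3\epsilon)p_j$.
\item A \emph{loose option} is a single cell $c+s$ with $r_j\in c$, $|c|\ge Ep_j$, and $s\in[2E]$.
\end{itemize}
All these cells must lie in the root. The cost of an option is the value of $f_j$ at the right end of its last cell.

Our linear program has a variable $x_o\ge0$ for each option $o$, and the variables of each job sum to $1$. Each part $(c,z)$ of a tight option $o$ creates the demand $(c,x_oz,x_o)$. Each loose option $o=c$ of job $j$ creates the demand $(c,x_op_j,\infty)$. We require these demands to fit into capacity $m'$, and we minimize the total cost. With the piecewise constant rates as further variables, this is a linear program of polynomial size.

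\begin{lemma}\label{lem:lp}
The linear program has a solution of cost at most $\sum_jf_j(C_j^*)$.
\end{lemma}

Let $x$ be an optimal solution. For a cell $u$ and $a\in[K]$, let $N_a(u,x)$ be the sum of $x_o|c|$ over all tight options $o$ and all their parts $(c,z)$ with $c\subseteq u$ and $z=a\gamma|c|$. Let $N_0(u,x)$ be the sum of $x_op_j$ over all jobs $j$ and their loose options $o\subseteq u$. We apply Lemma~\ref{lem:round} to the rows $N_a(u,\cdot)/|u|$, of which polynomially many are non-zero. Since $\sum_{u\supseteq c}|c|/|u|\le2$, all column sums are at most $2K$. We obtain an integral choice $x'$ that is no more expensive than $x$ and satisfies
\begin{equation}\label{eq:disc}
|N_a(u,x')-N_a(u,x)|\le4K|u|\qquad\text{for all cells $u$ and all }0\le a\le K .
\end{equation}
The set $T$ in Lemma~\ref{lem:flow} may have structure on all scales, and a priori it could collect the error \eqref{eq:disc} once per scale. However, an error is collected only where the density of $T$ changes noticeably, and the cells where this happens have total length $O_\epsilon(|T|)$.

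\begin{lemma}\label{lem:fit}
Take the demand $(c,(z-\gamma|c|)^+,1)$ for each part $(c,z)$ of a tight option chosen by $x'$, and the demand $(c,p_j,1)$ for each loose option $c$ chosen for a job $j$. These demands fit into capacity $m'':=(m'+4K)/(1-\epsilon)+16K^4$.
\end{lemma}

The proofs are in Appendix~\ref{apx:many}. The cells of an option are disjoint and lie after the release date of the job. Thus Lemma~\ref{lem:fit} gives each job $j$ a rate $y_j\le1$, supported on the cells of its option, with integral at least $(1-3\epsilon)p_j-K\gamma|\home(j)|\ge(1-4\epsilon)p_j$. On each segment $e$ on which all rates are constant, we give job $j$ the time $y_j|e|\,m/m''$. Each of these times is at most $|e|$, and their sum is at most $m|e|$. McNaughton's wrap-around rule~\cite{McN} therefore schedules them on $m$ machines within $e$.

At speed $m''/((1-4\epsilon)m)$, every job is complete by the end of the last cell of its option. Since $m\ge17EK^4$, this speed is $1+O(\epsilon)$. This proves our second main result.

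\begin{theorem}\label{thm:many}
Fix $\epsilon>0$. For jobs with arbitrary release dates and non-decreasing cost functions on any number of identical machines with migration, a preemptive schedule of optimal cost at speed $1+\epsilon$ can be computed in polynomial time.
\end{theorem}

\section{Consequences and Limits of Speedup}\label{sec:limits}

If we stretch a schedule at speed $\nu\ge1$ by the factor $\nu$, we obtain a unit-speed schedule that respects all release dates. Its completion times are larger by the factor $\nu$. Hence the speedup can be traded for cost whenever the cost functions grow moderately. This extends the preemptive approximation schemes for weighted completion time in~\cite{Afrati} to job-dependent functions, such as concave functions and polynomials of bounded degree with non-negative coefficients.

\begin{corollary}
Fix $d$, and suppose that $f_j(\nu t)\le\nu^df_j(t)$ for all $j$, $t\ge0$, and $\nu\ge1$. Then minimizing $\sum_jf_j(C_j)$ has a PTAS at unit speed in the settings of Theorems~\ref{thm:few} and~\ref{thm:many}.
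\end{corollary}

Known hardness results show that three natural strengthenings of our theorems fail. The short reductions are in Appendix~\ref{apx:limits}.

\begin{proposition}\label{prop:limits}
Unless $\mathsf{P}=\mathsf{NP}$, a schedule of optimal cost at speed $1+\epsilon$ cannot be computed
\begin{enumerate}
\item[(a)] for GSP in time polynomial in both the input size and $1/\epsilon$;
\item[(b)] in polynomial time for every fixed $\epsilon$ if the number of unrelated machines is part of the input, with or without migration;
\item[(c)] in polynomial time for every fixed $\epsilon$ if all schedules must be non-preemptive, even on one machine.
\end{enumerate}
\end{proposition}

We leave open the cases of arbitrarily many related machines, and of arbitrarily many identical machines without migration.

\newpage
\appendix
\noindent\textbf{\Large Appendix}

\section{Omitted proofs from Section~\ref{sec:few}}\label{apx:few}

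\begin{proof}[of Lemma~\ref{lem:shift}]
There are $O(L)$ integers $\ell$ with $\epsilon/2<2^\ell<2^L$. Let $Z$ be the least odd integer larger than $n$ times their number. We try the shifts $\theta=k2^{L-1}/Z$ for $k=0,\dots,Z-1$. Fix $j$ and $\ell$. The integer $2^{L-1-\ell}$ is coprime to $Z$, so the fractional part of $(r_j+\theta)/2^\ell$ takes $Z$ distinct values, spaced $1/Z$ apart. Exactly one of them lies in $[1-1/Z,1)$. Each pair $(j,\ell)$ therefore excludes one shift, and some shift remains.
\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:round}]
We modify $x$ in rounds and never change a coordinate that is integral. Suppose that $N>0$ coordinates are fractional. Call a row \emph{heavy} if its entries in these coordinates sum to more than $2\Delta$. There are fewer than $N/2$ heavy rows. A group with a fractional coordinate has at least two, so there are at most $N/2$ such groups.

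Consider the polytope in $[0,1]^N$ in which these groups have sum $1$ and the heavy rows have their original values. It contains the current vector, because a heavy row was heavy in all earlier rounds. It is defined by fewer than $N$ equations, so each of its vertices has an integral coordinate. We move to a vertex of minimum cost and repeat. A row keeps its value while it is heavy, and afterwards its value changes by at most $2\Delta$ in total.
\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:dp}]
A profile is a non-decreasing sequence of length $\ell=O(\log n)$ whose entries come from a set of $3M/\eta+1=O(\log n)$ values. There are at most $2^{\ell+3M/\eta}=n^{O(1)}$ such sequences. The rest of a state consists of constantly many items, each with polynomially many values. So every node has polynomially many states.

Regard states and labels as separate variables, and add to the constraints of $v$ that its label agrees with its state. The constraints and the cost of $v$ then depend only on the states of $v$ and its halves, and on the labels of the active cells among $v,v-1,\dots,v-K$. They can be evaluated in polynomial time by linear programming.

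The \emph{interface} of $v$ consists of the state of $v$ and all labels that are used both by a node contained in $v$ and by a node not contained in $v$. No other variable is used on both sides. The interface of the root contains no label. Let $v$ be another node, and suppose that the label of $c$ is in its interface. Then one of $c,\dots,c+K$ is contained in $v$ and another is not. Hence $|c|\le|v|$, and $c\subseteq[t-K|c|,t)$ for an endpoint $t$ of $v$. Since $c$ is active, some release date lies in $[t-2K|c|,t)$. Lemma~\ref{lem:shift}, applied to the cell of length $|v|$ containing this release date, gives $2K|c|>|v|/Z$. Thus there are $O(\log Z)$ possible lengths for $c$, and at most $2K$ cells of each length. Each label has constantly many values, so the interface has polynomially many assignments.

For every node $v$ and every assignment of its interface, we compute bottom-up the minimum total cost of the nodes contained in $v$, subject to their constraints. For a leaf this is a direct check. For an active node, we enumerate jointly the interfaces of both halves and the variables used by $v$ itself. These variables include the interface of $v$. Once they are fixed, the two subtrees are independent, so we add their two table entries and the cost of $v$. The best entry at the root gives a cheapest plan.
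\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:sound}]
\emph{Step 1: placing the slots.}
We build a timetable bottom-up, maintaining the following for every processed node $v$:
\begin{itemize}
\item all requests in nodes contained in $v$ have been granted;
\item machine $i$ is \emph{reserved} for at least $R_i(v)$ time in $v$, and serves no slot while reserved;
\item there are disjoint sets $T_S(v)\subseteq v$ of length $\tau_S(v)$ such that, during $T_S(v)$, the machines in $S$ are neither reserved nor serving a slot.
\end{itemize}
In a leaf we place the sets $T_S(v)$ one after another, and we reserve machine $i$ outside $\bigcup_{S\ni i}T_S(v)$. In an active node we take from $T_S(w)\cup T_S(w')$ disjoint subsets of lengths $\xi_{S,\varphi}$, as given by (C2). During the subset of $(S,\varphi)$, machine $i\in S$ is offered to the slot $\varphi(i)$, unless $\varphi(i)={\uparrow}$. Each slot takes exactly its request from the time offered. We choose $T_{S'}(v)$ within the subsets with $\varphi^{-1}(\uparrow)=S'$. By (C1) and (C2), the invariant is maintained.

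No slot is served by two machines at once, because a mode uses no slot twice. Each node adds constantly many breakpoints to the timetable. Let $A_i$ be the set of times at which machine $i$ is reserved.

\smallskip\emph{Step 2: one option for each unlisted job.}
Let $j$ be unlisted. For each $q$, the cutoffs are non-decreasing from $\home(j)$ to the root. So the ranges $(\alpha,\beta]$ of the pieces $(j,q,\alpha,\beta)$ partition $(0,\infty]$, and
\begin{equation}\label{eq:telescope}
\sum_{\pi=(j,q,\cdot,\cdot)}\cost(\pi,\lambda)=g_j(\lambda)\qquad\text{for all }\lambda .
\end{equation}
Take optimal solutions $y$ of the programs in (C3), and consider the following experiment. Choose $q\in[Q]$ uniformly. For each piece $\pi=(j,q,\cdot,\cdot)$, draw an option independently according to $y_\pi$. Keep a drawn option of smallest flow time, breaking ties by the order of the pieces. Let $x_{j,o}$ be the probability that option $o$ is kept. It can be computed exactly in polynomial time, and $x_{j,o}\le\frac1Q\sum_{\pi:\,j(\pi)=j}y_{\pi,o}$.

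Let $\lambda$ be the flow time that is kept. Piece costs are monotone, so by \eqref{eq:telescope} the drawn options cost at least $g_j(\lambda)$ in total. Hence the expectation of $g_j(\lambda)$ is at most the contribution of the pieces of $j$ to the cost of the plan.

For a machine $i$, an active cell $c$, and $k\in[E]$, define
\[
X_{i,c,k}(x):=\sum_{j:\,r_j\in c}\ \sum_{\lambda\le k|c|}p_{ij}\,x_{j,(i,\lambda)} .
\]
The owner of a piece of $j$ contains $r_j$. If the piece has an option with $\lambda\le E|c|$, then by \eqref{eq:options} its owner has length at most $|c|$. So all pieces contributing to $X_{i,c,k}(x)$ are owned by nodes contained in $c$. Summing \eqref{eq:profile} over these nodes yields $X_{i,c,k}(x)\le Y_i(c,k|c|)$.

We apply Lemma~\ref{lem:round} with the rows $X_{i,c,k}/|c|$ and the costs $g_j(\lambda)$. The column of $x_{j,(i,\lambda)}$ has sum at most
\[
E\sum_{c\ni r_j:\ |c|\ge\lambda/E}\frac{p_{ij}}{|c|}\ \le\ 2E^2\,\frac{p_{ij}}{\lambda}\ \le\ 2E^2\rho\ =\ \frac{\epsilon}{2}.
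\]
We obtain an integral choice $x'$ with $X_{i,c,k}(x')\le Y_i(c,k|c|)+\epsilon|c|$. A job with option $(i,\lambda)$ is assigned to machine $i$ with the window $[r_j,r_j+\lambda)$. A skipped job is assigned to machine $i(j)$ with the window $[r_j,r_j+nEp_j)$. If all jobs finish within their windows and slots, the total cost is at most that of the plan. Here we use that the pieces of listed jobs, which we have ignored, have non-negative cost.

\smallskip\emph{Step 3: the load of an interval.}
Let $I$ be an interval from a release date to the end of a window. It lies in the root, since all windows end by $2nEH\le2^{L-1}$. We claim that the unlisted jobs on machine $i$ with windows in $I$ have total size at most
\begin{equation}\label{eq:load}
|A_i\cap I|+37\epsilon|I| .
\end{equation}
Each skipped job among them has size at most $|I|/(nE)$, so these contribute at most $\epsilon|I|$. If there is any other such job, then $|I|\ge1/\rho$. Consider the cells whose length lies in $[2\epsilon|I|,4\epsilon|I|)$. The interval $I$ meets $k\le E/2+2\le E$ of them, say $v-(k-1),\dots,v$. The first contains a release date, so all are active. A job released in $v-s$ whose window lies in $I$ has $\lambda\le(s+1)|v|$. By Step~2 and (C4), the jobs that are not skipped have total size at most
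\[
\sum_{s=0}^{k-1}\Big(Y_i\big(v-s,(s+1)|v|\big)+\epsilon|v|\Big)\le\sum_{s=0}^{k-1}R_i(v-s)+7|v|\le|A_i\cap I|+9|v| .
\]
As $|v|<4\epsilon|I|$, the bound \eqref{eq:load} follows.

\smallskip\emph{Step 4: the schedule.}
Let $\nu:=1/(1-3\epsilon)+37\epsilon$. Divide time into segments at all release dates, ends of windows, and breakpoints of the timetable. If a machine serves a slot during a segment, it runs the job of that slot for the first $1/(\nu(1-3\epsilon))$-fraction of the segment. Every listed job fits its slot, so at speed $\nu$ it is complete by the deadline of the slot. It starts after the end of its home, and hence after its release date.

All other time is available to unlisted jobs. In a segment $e$, a machine can do at least $37\epsilon|e|$ work on them, and at least $(1+37\epsilon)|e|$ if it is reserved. In every interval $I$ as in Step~3, the available work is therefore at least \eqref{eq:load}. This is the classical condition under which the earliest-deadline-first rule meets all deadlines on one machine (\cite{Horn}, with time measured in available work). Unlisted jobs never migrate, and listed jobs migrate only if their slots use several machines.
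\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:cutoffs}]
For an active node $v$, let $b_q(v)$ be the largest $\lambda\in\Lambda\cup\{\infty\}$ with $V(v,\lambda)\le\mu_q|v|$. Since $K|v|\ge1$, there is a $\lambda\in\Lambda$ with $K|v|\le\lambda\le2K|v|$. It satisfies $V(v,\lambda)\le m(1+2K)|v|\le\mu_1|v|$. Moreover, $V(v,\lambda)=V(v,\infty)$ for $\lambda>H$. Thus $b_q(v)$ exists, is at least $K|v|$, and is either infinite or at most $H$. It is non-decreasing in $q$. At the root it is infinite, because the total volume is at most $mH$.

We define the cutoffs top-down and \emph{mark} some nodes along the way. The root is marked and has infinite cutoffs. Let $w$ be an active half of $v$.
\begin{itemize}
\item If $V(w,h_Q(v))>M|w|$, we mark $w$ and set $h_q(w):=\min\{h_q(v),b_q(w)\}$ for all $q$.
\item Otherwise we set $h_q(w):=h_q(v)$ for all $q$.
\end{itemize}
At every node we have $h_1\le\dots\le h_Q$. A marked node $v$ satisfies $V(v,h_Q(v))\le\mu_Q|v|$, and an unmarked one satisfies $V(v,h_Q(v))\le M|v|$. Each $h_q(v)$ equals $b_q(u)$ for some $u\supseteq v$, so $h_q(v)\ge K|v|$. This proves (a).

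Let $v$ be marked, and consider the maximal marked nodes $w\subsetneq v$. The parent of such a $w$ has the same cutoffs as $v$, so $M|w|<V(w,h_Q(v))$. The sets $J(w)$ are disjoint subsets of $J(v)$. Hence $M\sum_w|w|\le V(v,h_Q(v))\le\mu_Q|v|$. By iterating this bound, all marked nodes strictly inside $v$ have total length at most $2\mu_Q|v|/M=|v|/(Q\mu_Q)$.

If $(w,q)$ is a cut, then $w$ is marked and $h_q(w)=b_q(w)$, so the cut has weight at most $\mu_q|w|/Q$. The cuts at $w$ thus have total weight at most $\mu_Q|w|$. Consequently,
\begin{equation}\label{eq:sparse}
\text{the cuts strictly inside a marked node $v$ weigh at most }|v|/Q .
\end{equation}
Summing over the maximal marked nodes contained in an arbitrary node $v$, we bound the weight in (b) by $(\mu_Q+1)|v|\le M|v|$.

For (c), let $\mathcal W$ be the set of maximal nodes that carry one of the cuts in question. We may assume that $\mathcal W\neq\emptyset$, so that $|I|\ge1$. Let $\lambda$ be the smallest element of $\Lambda$ above $|I|$; then $\lambda\le2|I|$. Fix $w\in\mathcal W$. A cut $(w,q)$ in question has $b_q(w)\le|I|<\lambda$, and therefore $\mu_q|w|<V(w,\lambda)$. Since the $\mu_q$ double, the cuts in question at $w$ have total weight at most $2V(w,\lambda)/Q$. By \eqref{eq:sparse}, all cuts strictly inside $w$ weigh at most $|w|/Q\le V(w,\lambda)/Q$.

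The nodes in $\mathcal W$ are disjoint, meet $I$, and have length at most $|I|$ by (a). So the jobs counted in the sums $V(w,\lambda)$ are distinct, and $\Sref$ executes all of them within one interval of length $3|I|+\lambda\le5|I|$. The total weight is thus at most
\[
\frac3Q\sum_{w\in\mathcal W}V(w,\lambda)\le\frac{15m|I|}{Q}=\epsilon|I| ,
\]
as claimed.
\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:complete}]
Call job $j$ \emph{tight} if $F_j<K|\home(j)|$, and \emph{loose} otherwise. We use the cutoffs of Lemma~\ref{lem:cutoffs} and construct the remaining entries of the states.

\smallskip\emph{Step 1: the lists.}
We list exactly the tight jobs. Those with home $c$ run within $c,\dots,c+K$, and each needs time at least $|c|$. So there are at most $m(K+1)$ of them. For such a job $j$, let $k$ be maximal such that $c+k$ ends by $C_j^*$. Then $1\le k\le K$, since $E|c|\le F_j<K|c|$. We call the execution of $j$ in $c+1,\dots,c+k$ \emph{useful}.

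Let $z^*_{s,i}$ be the time for which $\Sref$ runs $j$ on machine $i$ in $c+s$. The slot of $j$ requests $\max\{0,z^*_{s,i}-\gamma|c|\}$, rounded down to a multiple of $\gamma|c|$. Compared with $\Sref$, the job loses time at most $2|c|+2\gamma Km|c|=3|c|\le3\epsilon p_j$. Since $p_{ij}\ge p_j$, it fits the slot. The deadline of the slot is at most $C_j^*$.

\smallskip\emph{Step 2: the values $\tau$ and $R$.}
For a node $v$ and a time $t\in v$, let $S_v(t)$ be the set of machines that at time $t$ usefully execute a tight job whose home is longer than $v$. Let $\tau^*_S(v)$ be the length of $\{t\in v:S_v(t)=S\}$. Let $R_i^*(v)$ be the time in $v$ during which machine $i$ executes no tight job. In this step, rounding at a node $v$ is downward to multiples of $\eta|v|$.

At a leaf we obtain $\tau$ and $R$ by rounding $\tau^*$ and $R^*$. This satisfies the leaf constraints. At an active node $v$ with halves $w,w'$, we obtain $R_i(v)$ by rounding $R_i(w)+R_i(w')$, so (C1) holds. Every time $t\in v$ determines a mode $(S,\varphi)$. Its set $S$ is $S_w(t)$ or $S_{w'}(t)$, according to the half containing $t$. For $i\in S$, the value $\varphi(i)$ is the slot of the job on machine $i$ if the home of that job has length $|v|$, and $\uparrow$ otherwise. Let $\xi^*_{S,\varphi}$ be the total time of this mode, and set
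\[
\xi_{S,\varphi}:=\xi^*_{S,\varphi}\cdot\frac{\tau_S(w)+\tau_S(w')}{\tau^*_S(w)+\tau^*_S(w')}\qquad(\text{with }0/0:=0).
\]
We obtain $\tau_{S'}(v)$ by rounding the sum of the $\xi_{S,\varphi}$ with $\varphi^{-1}(\uparrow)=S'$.

By induction, $\tau\le\tau^*$ and $\xi\le\xi^*$. The total deficit $\sum(\xi^*_{S,\varphi}-\xi_{S,\varphi})$ equals the sum of the deficits $\sum_S(\tau_S^*-\tau_S)$ of the two halves. The deficit of $v$ exceeds this sum by at most $2^m\eta|v|$. By \eqref{eq:depth}, each of these deficits is at most $2^m\eta D|v|=\gamma|v|$. So each slot is offered, on each machine, its time in $\Sref$ minus at most $\gamma|v|$. This covers its request, and (C2) holds. In the same way, $R_i(v)\ge R_i^*(v)-\gamma|v|$.

\smallskip\emph{Step 3: options for the pieces.}
Let $\lambda_j$ be the largest element of $\Lambda$ that is at most $F_j$. For $h\in\Lambda\cup\{\infty\}$, we have $\lambda_j<h$ if and only if $F_j<h$. Consider a piece $\pi=(j,q,\alpha,\beta)$ owned by $v$, and let $\lambda:=\max\{\lambda_j,\alpha\}$. If $\alpha=0$, then $j$ is loose and $v=\home(j)$, so $\lambda\ge F_j/2\ge K|v|/2$. If $\alpha>0$, then $\lambda\ge\alpha\ge K|v|/2$ by Lemma~\ref{lem:cutoffs}(a). Since $|v|>\epsilon p_j/2$, in both cases
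\begin{equation}\label{eq:small}
\lambda\ge E|v|\qquad\text{and}\qquad p_j\le\frac{\lambda}{4mE^4}=\frac{\epsilon}{m}\,\rho\lambda .
\end{equation}
Note also that every piece of a tight job has $\alpha\ge K|\home(j)|>F_j\ge\lambda_j$. We distinguish three cases.
\begin{itemize}
\item If $\lambda\ge\beta$ or $\lambda\ge nEp_j$, we choose \emph{skip}.
\item Otherwise, if $\lambda_j<\alpha$, we call $\pi$ a \emph{duplicate} and choose $(i(j),\alpha)$.
\item In the remaining case we call $\pi$ an \emph{original}; then $j$ is loose and $\lambda=\lambda_j$. We give $(i,\lambda_j)$ the fraction of $j$ that $\Sref$ processes on machine $i$. However, if $p_{ij}>\rho\lambda_j$, we \emph{move} this fraction to $(i(j),\lambda_j)$.
\end{itemize}
By \eqref{eq:small}, all options used satisfy \eqref{eq:options}, and moving a fraction multiplies its volume by at most $\epsilon/m$.

In each case the piece costs exactly $\cost(\pi,\lambda_j)$. For a skipped piece this holds because either $\lambda_j\ge\beta$, or $g_j$ is constant from $\lambda$ on. For a duplicate both costs are zero. Hence the pieces of a tight job cost nothing, and its slot costs at most $f_j(C_j^*)$. By \eqref{eq:telescope}, the pieces of a loose job cost $g_j(\lambda_j)\le f_j(C_j^*)$ for each $q$. So the total cost is at most $\sum_jf_j(C_j^*)$.

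\smallskip\emph{Step 4: the profiles.}
Bottom-up, let $Y_i(v,\lambda)$ be the left side of \eqref{eq:profile}, rounded up to a multiple of $\eta|v|$. This function is monotone, jumps only at permitted points, and satisfies (C3). Let $Y_i^*(v,\lambda)$ be the value obtained without any rounding. It is $1/Q$ times the volume that the pieces owned by nodes in $v$ place on machine $i$ with flow time at most $\lambda$. By \eqref{eq:depth}, $Y_i(v,\lambda)\le Y_i^*(v,\lambda)+\gamma|v|$.

For each $q$, a job $j$ has at most one original, and its volume is at most $p_j^*$. If this original is owned by a node in $v$, then $j\in J(v)$ and $F_j<h_q(v)$. By Lemma~\ref{lem:cutoffs}(a), originals contribute at most $M|v|$ to $Y_i^*(v,\lambda)$. A duplicate arises from a cut $(w,q)$ and a job $j\in J(w)$ with $F_j<h_q(w)$. It has flow time $h_q(w)$ and volume $p_j\le p_j^*$. So the duplicates of a cut contribute at most the weight of that cut. By Lemma~\ref{lem:cutoffs}(b), all duplicates contribute at most $M|v|$. Thus $Y_i(v,\lambda)\le3M|v|$, and the profiles are valid.

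\smallskip\emph{Step 5: constraint {\upshape(C4)}.}
Fix $v$, $i$, and $k$ as in (C4), and let $U$ be the union of $v-(k-1),\dots,v$. We first bound $\sum_sY_i^*(v-s,(s+1)|v|)$.

An original counted in this sum belongs to a loose job released in some $v-s$ with $F_j\le(1+\epsilon)(s+1)|v|\le(s+2)|v|$. The schedule $\Sref$ executes this job within $U$ and the following $2|v|$ time units. Hence the fractions that were not moved contribute at most $\sum_sR_i^*(v-s)+2|v|$. The moved fractions contribute at most $\frac\epsilon m\cdot m(E+2)|v|\le2|v|$.

A duplicate counted in the sum arises from a cut $(w,q)$ with $w\subseteq U$ and $h_q(w)\le E|v|$. Lemma~\ref{lem:cutoffs}(c), applied to an interval $I\supseteq U$ of length $E|v|$, bounds the contribution of these duplicates by $|v|$.

Finally, in each of the $k$ cells we have $\bar Y_i\le Y_i^*+2\gamma|v|$ and $\bar R_i\ge R_i^*-2\gamma|v|$. These roundings add at most $4\gamma E|v|\le|v|$. The total excess is at most $6|v|$, so (C4) holds.
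\qed
\end{proof}

\section{Omitted proofs from Section~\ref{sec:many}}\label{apx:many}

\begin{proof}[of Lemma~\ref{lem:flow}]
A demand receives at most $b|W\setminus T|$ outside $T$, so the condition is necessary. For sufficiency, divide time into segments at the endpoints of the intervals $W$. Build a network with an arc of capacity $z$ from the source to each demand, an arc of capacity $b|e|$ from the demand to each segment $e\subseteq W$, and an arc of capacity $\kappa|e|$ from each segment $e$ to the sink. Consider a cut, and let $T$ be the union of the segments on its source side. Its capacity is at least $\kappa|T|+\sum\min\{z,b|W\setminus T|\}$, which by assumption is at least $\sum z$. So a maximum flow saturates all source arcs. We spread the flow uniformly within each segment.
\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:lp}]
Let $j$ be a job with $F_j<K|c|$, where $c=\home(j)$. We choose one tight option for it. The option consists of the cells $c+1,\dots,c+k$ that end by $C_j^*$, with the times that $\Sref$ spends on $j$ in them rounded down to multiples of $\gamma|c|$. This loses at most $2|c|+K\gamma|c|\le3\epsilon p_j$, so the option is valid. It costs at most $f_j(C_j^*)$.

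Every other job has $F_j\ge K|\home(j)|>2E^2p_j$. Let $c$ be the cell that contains $r_j$ and has $\epsilon F_j/2<|c|\le\epsilon F_j$. Then $|c|>Ep_j$. Let $W_j$ be the union of the cells $c+1,c+2,\dots$ that end by $C_j^*$. There are fewer than $2E$ of them, and each is a loose option of cost at most $f_j(C_j^*)$. Since $|W_j|\ge(1-2\epsilon)F_j$, the interval $[r_j,C_j^*)$ extends $W_j$ by at most $|c|\le2\epsilon|W_j|$ on each side.

We claim that the demands $(c,z,1)$ of the chosen parts, together with the demands $(W_j,p_j,\infty)$, fit into capacity $m'$. Given $T$, extend each of its maximal intervals on both sides by $2\epsilon$ times its length. The resulting set $T'$ has length at most $(1+4\epsilon)|T|$. Within $T'$, the schedule $\Sref$ spends at least $(z-|c\setminus T|)^+$ on each chosen part, and it executes completely each job with $W_j\subseteq T$. So the sum in Lemma~\ref{lem:flow} is at most $m|T'|\le m'|T|$, which proves the claim.

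Let $y_j$ be the resulting rate function of $(W_j,p_j,\infty)$. Setting $x_o:=\frac1{p_j}\int_oy_j$ for the cells $o$ that form $W_j$ completes a feasible solution of the required cost.
\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:fit}]
For a finite union $T$ of intervals, define
\[
\Phi(T):=\sum_{o\text{ tight}}x_o\sum_{(c,z)\in o}(z-|c\setminus T|)^+,\qquad
\Psi(T):=\sum_j\ \sum_{\text{loose options }o\subseteq T\text{ of }j}x_op_j .
\]
The function $\Phi$ is monotone in $T$. Since $x$ is feasible, Lemma~\ref{lem:flow} gives $\Phi(T)+\Psi(T)\le m'|T|$ for all $T$. We now fix $T$ and verify the condition of Lemma~\ref{lem:flow} for the demands of $x'$. Only cells of length above $\epsilon/2$ are considered. Let $d(c):=|c\cap T|/|c|$ be the density of $T$ in $c$.

\smallskip\emph{Step 1: the density changes rarely.}
We define estimates $e(c)$ top-down, giving the root an imaginary parent with estimate $0$. Let $\hat c$ denote the parent of $c$. If $|d(c)-e(\hat c)|>\gamma/2$, we \emph{mark} $c$ and set $e(c):=d(c)$. Otherwise we set $e(c):=e(\hat c)$. Thus $|d(c)-e(c)|\le\gamma/2$ for every cell.

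Let $\Var(u):=\int_u(\mathbf 1_T-d(u))^2$. For every constant $e$ we have
\[
\int_u(\mathbf 1_T-e)^2=\Var(u)+|u|\,(d(u)-e)^2 .
\]
Apply this with $e=0$ to the maximal marked cells $u$. It gives $|T|\ge\sum_u(\Var(u)+\gamma^2|u|/4)$. For a marked cell $u$, apply it with $e=d(u)$ to the maximal marked cells $u'\subsetneq u$. It gives $\Var(u)\ge\sum_{u'}(\Var(u')+\gamma^2|u'|/4)$. Substituting repeatedly, we obtain
\begin{equation}\label{eq:marked}
\sum_{u\text{ marked}}|u|\le4|T|/\gamma^2=4K^2|T| .
\end{equation}

\smallskip\emph{Step 2: tight options.}
For $a\in[K]$, let $\omega_a(c):=(a\gamma-1+e(c)-\gamma/2)^+$. This value lies in $[0,1]$, and it is $0$ at the imaginary parent of the root. Since $|c\setminus T|=(1-d(c))|c|$, a part $(c,z)$ with $z=a\gamma|c|$ satisfies
\begin{equation}\label{eq:sandwich}
(z-\gamma|c|-|c\setminus T|)^+\ \le\ |c|\,\omega_a(c)\ \le\ (z-|c\setminus T|)^+ .
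\end{equation}
Parts with $z=0$ contribute nothing and are ignored. The value $\omega_a$ changes only at marked cells, so $\omega_a(c)=\sum_{u\supseteq c,\ u\text{ marked}}(\omega_a(u)-\omega_a(\hat u))$. The sum of the middle terms of \eqref{eq:sandwich} over all parts, weighted by $x$, therefore equals
\[
\sum_{a=1}^K\ \sum_{u\text{ marked}}\big(\omega_a(u)-\omega_a(\hat u)\big)\,N_a(u,x),
\]
and the same identity holds for $x'$. By \eqref{eq:disc} and \eqref{eq:marked}, the two sums differ by at most $K\cdot4K\cdot4K^2|T|$. We use the left inequality of \eqref{eq:sandwich} for $x'$ and the right one for $x$. It follows that the tight demands of $x'$ contribute at most $\Phi(T)+16K^4|T|$.

\smallskip\emph{Step 3: loose options.}
A demand $(c,p_j,1)$ contributes at most $p_j$. Since $p_j\le\epsilon|c|$, it contributes nothing unless $d(c)>1-\epsilon$. Let $\mathcal U$ be the set of maximal cells with density above $1-\epsilon$, and let $T'$ be the union of $T$ and these cells. They are disjoint, so $|T'|\le|T|/(1-\epsilon)$. By \eqref{eq:disc}, the loose demands contribute at most
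\[
\sum_{u\in\mathcal U}N_0(u,x')\le\sum_{u\in\mathcal U}\big(N_0(u,x)+4K|u|\big)\le\Psi(T')+4K|T'| .
\]
As $\Phi(T)\le\Phi(T')$, all demands together contribute at most $(m'+4K)|T'|+16K^4|T|\le m''|T|$.
\qed
\end{proof}

\section{Omitted proofs from Section~\ref{sec:limits}}\label{apx:limits}

\begin{proof}[of Proposition~\ref{prop:limits}]
(a) Total weighted tardiness with integer data and all release dates zero is strongly $\mathsf{NP}$-hard~\cite{Lawler}. Given weights $w_j$ and due dates $d_j$, use $f_j(t):=w_j(\lceil t\rceil-d_j)^+$ and $\epsilon:=1/\sum_jp_j$. Take a schedule of optimal cost at speed $1+\epsilon$, and order the jobs by their completion times $C_j$. Let $P_j$ be the total size of the jobs up to and including $j$. Then $C_j\ge P_j/(1+\epsilon)>P_j-1$, so $\lceil C_j\rceil\ge P_j$. Running the jobs in this order at unit speed is thus optimal.

\smallskip
(b) With migration, stretching would give a PTAS for preemptive total completion time on unrelated machines, which is $\mathsf{APX}$-hard~\cite{Sitters}. Without migration, let every job be released at time $0$ and cost $0$ if it finishes by a target $B$, and $1$ otherwise. Binary search over $B$ would give a PTAS for makespan on unrelated machines. No ratio below $3/2$ is possible for that problem unless $\mathsf{P}=\mathsf{NP}$~\cite{LST}.

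\smallskip
(c) Consider makespan minimization on machines $1,\dots,m$, where each job has an integer size and may be assigned only to a given interval of machines. This problem has no PTAS unless $\mathsf{P}=\mathsf{NP}$~\cite{MJ}. Given a target $B$, scale the instance so that $B\ge1/\epsilon$.

Represent machine $i$ by the time interval $I_i:=[(i-1)(B+1)+1,\ i(B+1))$. Between consecutive intervals, put a \emph{separator} job of size $1$ whose window is the gap between them. A job that is eligible on machines $a,\dots,b$ gets the window from the start of $I_a$ to the end of $I_b$. Every job is released at the start of its window. It costs $0$ if it finishes within its window, and $1$ otherwise.

An assignment of makespan at most $B$ gives a non-preemptive unit-speed schedule of cost $0$. Conversely, take a non-preemptive schedule of cost $0$ at speed $1+\epsilon$. The separators divide the other jobs into $m$ consecutive groups. The jobs of the $i$-th group are eligible on machine $i$, and they run within a period of length at most $B+2$. This is an assignment of makespan at most $(1+\epsilon)(1+2\epsilon)B$. Binary search over $B$ would therefore give a PTAS.
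\qed
\end{proof}

\end{document}
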